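\documentclass[12pt,oneside]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}[thm]{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{claim}[thm]{Claim}
\newtheorem{observation}[thm]{Observation}
\newtheorem{note}[thm]{Note}
\newtheorem{conclusion}[thm]{Conclusion}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[The Automorphism Tower of a Finite Group]{The Automorphism Tower of a Finite Group Stabilizes or Grows in Rank}
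\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite group $G$, possibly with center, let $G_0=G$ and $G_{n+1}=\Aut(G_n)$. Scott asked whether this sequence must be eventually periodic. We prove that either the rank of $G_n$ tends to infinity, or from some point on all the $G_n$ are isomorphic to one group of the form $S$, $S\times\Z/2$ or $S\times D_8$, with $S$ complete. This settles Scott's question for towers of bounded rank. It also strengthens the recent theorem that a periodic tower has period one, since neither periodicity nor a bound on the orders is assumed.

The proof rests on a monotone invariant. In its simplest form it says that if a finite $p$-group is not elementary abelian, then the $p$-rank of its automorphism group is at least its own.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Background}

Conjugation maps every group $G$ to $\Aut(G)$, with kernel $Z(G)$. Iterating, we get the automorphism tower
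\[
G=G_0\to G_1\to G_2\to\cdots,\qquad G_{n+1}=\Aut(G_n).
\]
In 1939 Wielandt \cite{Wie} showed that the tower of a finite centerless group reaches a complete group, that is, a centerless group with no outer automorphisms. The tower can be continued through the ordinals by taking direct limits. Thomas \cite{Tho} (for centerless groups) and Hamkins \cite{Ham} (in general) proved that it then always reaches a complete group.

These theorems say little about the finite stages when $G$ is finite and has a center. Such a tower need not contain a complete group, as $\Aut(D_8)\cong D_8$ shows. The question going back to Scott \cite{Sco}, which is also Problem 11.123 in \cite{Kou}, is whether the sequence $\langle G_n\mid n<\omega\rangle$ contains only finitely many isomorphism types. Hamkins \cite{Ham} asked whether its direct limit $G_\omega$ can be infinite, and whether the transfinite tower of a finite group can be uncountable.

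The closest earlier work is about towers which are already known to repeat. Ochoa \cite{Och} classified the finite groups with $\Aut(G)\cong G$ among the central extensions of centerless groups. The recent preprint \cite{Per} proves that a periodic tower of finite groups has period one, by splitting off a complete group and reducing to towers of $p$-groups. To show that a tower \emph{does} repeat, one needs a quantity that moves in only one direction. The order is not such a quantity, even for nonabelian $p$-groups, by the examples of Gonz\'alez-S\'anchez and Jaikin-Zapirain \cite{GJ}.

\subsection*{Results}

The rank $\rk(G)$ is the least $r$ such that every subgroup of $G$ is generated by $r$ elements. We prove:

\begin{thm}\label{thm:intro}
For every finite group $G$, exactly one of the following holds.
\begin{enumerate}
\item For all large $n$, $G_n$ is isomorphic to a fixed group, which has one of these forms, with $S$ a complete (possibly trivial) group:
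\begin{enumerate}
\item $S$;
\item $S\times\Z/2$, where $S$ has exactly one subgroup of index $2$;
\item $S\times D_8$, where $S$ has no subgroup of index $2$.
\end{enumerate}
\item $\rk(G_n)\to\infty$.
\end{enumerate}
\end{thm}

This is main theorem \ref{thm:main}. So a tower cannot grow through its exponents, its nilpotency classes or its set of primes alone. A bound on the rank of infinitely many stages already forces it to become constant. For such towers the theorem answers Scott's question, and also both of Hamkins' questions (conclusion \ref{con:transfinite}). We do not decide here whether case (2) occurs, so we do not settle these questions without the hypothesis on the rank.

As a special case we get the list of finite groups with $G_k\cong G$ for some $k\geq1$ (conclusion \ref{con:periodic}). This case overlaps with \cite{Och} and \cite{Per}, and we claim no priority for it. Our proof uses neither paper.

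The monotone quantity is, roughly, the $p$-rank of the hypercenter (theorem \ref{thm:monotone}). Several of the tools are classical. Building automorphisms of $p$-groups from cocycles is the method of Gasch\"utz \cite{Gas}; for recent work on the existence of such outer automorphisms see \cite{Kiz}. Claim \ref{cla:schreier} is a module form of Schreier's index formula, of the kind used in proofs of the Golod--Shafarevich inequality (see \cite{Roq}). Comparing elementary abelian subgroups of maximal rank is Thompson's technique.

\subsection*{A guide for the reader}

For the rank inequality alone, section \ref{sec:cocycles} and section \ref{sec:pairs} suffice. Section \ref{sec:constant} treats the case of equality, with two computations postponed to the appendix. Section \ref{sec:back} passes from $p$-groups to all finite groups. Apart from definitions, it needs only conclusion \ref{con:monotone} and theorem \ref{thm:ptower}.

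\begin{notation}
Unless we say otherwise, groups and modules are finite.
\begin{enumerate}
\item $[a,b]=aba^{-1}b^{-1}$, and $d(X)$ is the least number of generators of $X$. The dihedral group of order $8$ is $D_8$.
\item $p$ is a prime. Elementary abelian $p$-groups are treated as vector spaces over $\F_p$, and $r(X)$ is the largest dimension of an elementary abelian $p$-subgroup of $X$.
\item If $X$ acts on $V$, then $V^X$ is the space of fixed points and $Z^1(X,V)$ is the space of maps $\delta:X\to V$ with $\delta(gh)=\delta(g)+g\delta(h)$.
\item $F(X)$ is the Fitting subgroup, $\Phi(X)$ is the Frattini subgroup, and $X/O^p(X)$ is the largest $p$-quotient of $X$. For standard facts on coprime action and components see \cite{Isa}.
\end{enumerate}
\end{notation}

\section{Counting Cocycles}\label{sec:cocycles}

In this section $X$ is a $p$-group and $V\neq0$ is an $\F_pX$-module.

\begin{defn}
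$\Delta(X,V)=\dim Z^1(X,V)-\dim V=\dim H^1(X,V)-\dim V^X$.
\end{defn}

\begin{claim}\label{cla:schreier}
For every $N\leq X$ we have $\Delta(N,V)\leq|X:N|\,\Delta(X,V)$. If equality holds for $N=1$, or if $H^1(X,V)=0$, then $V$ is free.
\end{claim}

\begin{proof}
The module $F=\F_pX$ is the injective hull of the trivial module, so any module $M$ embeds in $F^{\dim M^X}$. Embed $V$ in $F^a$, where $a=\dim V^X$. Let $M=F^a/V$ and $b=\dim M^X$. Since $F^a$ is free of rank $a|X:N|$ over $N$, the long exact sequence gives
\[
\Delta(N,V)=\dim M^N-a|X:N|.
\]
In particular $\Delta(X,V)=b-a$ and $b=\dim H^1(X,V)$. As $M$ embeds in $F^b$, we have $\dim M^N\leq b|X:N|$, which is the inequality. If equality holds for $N=1$, or if $b=0$, then $M=F^b$. So $V$ is a direct summand of $F^a$, and hence free.
\end{proof}

\begin{conclusion}\label{con:delta}
Let $K$ be the kernel of the action of $X$ on $V$.
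\begin{enumerate}
\item For $N\leq K$, $\Delta(X,V)\geq(d(N)-1)\dim V/|X:N|$. Hence $\Delta(X,V)\geq0$ if $K\neq1$ or $\dim V<|X|$, and $\Delta(X,V)\geq1$ if $K$ is not cyclic.
\item If $\Delta(X,V)\leq0$, then $d(N)\dim V^N\leq\dim V$ for every $N\leq X$.
\item If $\Delta(X,V)\leq0$ and $K\neq1$, then $V$ is free over every $A\leq X$ with $A\cap K=1$.
\end{enumerate}
\end{conclusion}

\begin{proof}
We have $\Hom(N,V^N)\leq Z^1(N,V)$, with equality when $N\leq K$. This and the claim give (1) and (2). For (3), take $c\in K\cap Z(X)$ of order $p$. Then $Z^1(A\times\langle c\rangle,V)\cong Z^1(A,V)\oplus V^A$. So $\dim H^1(A,V)=\Delta(A\times\langle c\rangle,V)\leq0$.
\end{proof}

\section{The Tower of a Pair}\label{sec:pairs}

We need automorphism towers of $p$-groups relative to a fixed quotient.

\begin{defn}\label{def:pair}
\
\begin{enumerate}
\item A \emph{pair} $(P,H)$ consists of a $p$-group $P$ and a normal subgroup $H$. We write $R=P/H$.
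\item $P^+$ is the group of all $(\alpha,\rho)\in\Aut(P)\times R$ such that $\alpha(H)=H$ and $\alpha$ induces conjugation by $\rho$ on $R$. The kernel of the projection $P^+\to R$ is $H^+$. So $H^+$ is the group of automorphisms of $P$ which are trivial modulo $H$.
\item $\pi:P\to P^+$ sends $g$ to $(\text{conjugation by }g,\ gH)$.
\item A \emph{$p$-tower} is a sequence of pairs $\langle(P_n,H_n)\mid n<\omega\rangle$ with $H_n\neq1$ and $(P_{n+1},H_{n+1})\cong(P_n^+,H_n^+)$ for all $n$. In particular every $P_n^+$ has to be a $p$-group.
\end{enumerate}
\end{defn}

\begin{rem}
We have $P^+=\pi(P)H^+$, $P^+/H^+\cong R$ and $\ker\pi=H\cap Z(P)$. If $R$ is abelian then $P^+=H^+\times R$. The group $P^+$ acts on $P$, and $\gamma\pi(g)\gamma^{-1}=\pi(\gamma(g))$ for $\gamma\in P^+$. We call a subgroup of $P$ \emph{invariant} if $P^+$ preserves it. The word ``normal'' will mean normal in $P$.
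\end{rem}

\begin{example}\label{exa:fixed}
The following pairs satisfy $(P^+,H^+)\cong(P,H)$:
\begin{enumerate}
\item $(\Z/2\times R,\ \Z/2)$, where $R$ is a nontrivial cyclic $2$-group;
\item $(D_8,D_8)$.
\end{enumerate}
\end{example}

\begin{defn}
Let $(P,H)$ be a pair with $H\neq1$.
\begin{enumerate}
\item $Z=\{g\in H\cap Z(P)\mid g^p=1\}$, and $z=\dim Z\geq1$.
\item A subgroup $E\leq H$ is \emph{large} if it is elementary abelian of dimension $r(H)$. Its \emph{core} is the largest normal subgroup of $P$ inside $E$. By maximality, the core contains $Z$.
\item Let $V\leq H$ be normal and elementary abelian. For $\delta\in Z^1(P,V)$, we denote the endomorphism $g\mapsto\delta(g)g$ of $P$ by $1+\delta$. For a normal $D$ with $V\leq D\leq C_P(V)$, let
\[
\Sigma(D,V)=\{1+\delta\mid\delta\in Z^1(P/D,V)\},\qquad\Sigma(V)=\Sigma(V,V).
\]
\end{enumerate}
\end{defn}

\begin{observation}\label{obs:sigma}
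\
\begin{enumerate}
\item $(1+\delta)(1+\delta')=1+\delta+\delta'+\delta\circ\delta'$ for $\delta,\delta'\in Z^1(P,V)$. So $\Sigma(D,V)$ is an elementary abelian subgroup of $H^+$ of dimension $\dim V+\Delta(P/D,V)$. It is normal in $P^+$ if $D$ and $V$ are invariant.
\item $[1+\delta,\pi(g)]=\pi(\delta(g))$ for $1+\delta\in\Sigma(D,V)$. If $g$ centralizes $V$ and $[g,P]\leq D$, then $\delta(g)\in Z$, so $\pi(g)$ centralizes $\Sigma(D,V)$.
\item $\pi(g)\in\Sigma(D,V)$ iff $g\in H$, $[g,P]\leq V$ and $[g,D]=1$.
\end{enumerate}
\end{observation}

\begin{proof}
These are direct computations. For the second part of (2), expanding $\delta(gh)=\delta(hg)$ gives $h\delta(g)=\delta(g)$ for all $h\in P$. For (3), conjugation by $g$ is the map $h\mapsto[g,h]h$.
\end{proof}

Everything else is built on the next claim. The subgroup $Z$ dies under $\pi$, and cocycles replace it.

\begin{claim}\label{cla:key}
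Let $E$ be large, with core $V$, and let $C=C_P(V)$.
\begin{enumerate}
\item Suppose $V\leq E_1\leq E$, and $D$ is normal with $[E_1,P]V\leq D\leq C$. Then $\pi(E_1)\Sigma(D,V)$ is an elementary abelian subgroup of $H^+$ of dimension $\dim E_1+\Delta(P/D,V)$.
\item $[E,P]V\leq C$, and the inclusion is proper if $C\neq V$.
\item If $C=V\neq P$, then there is a normal subgroup $V_1$ of index $p$ in $V$ with $Z\leq V_1$ and $\dim\Sigma(V_1)\geq r(H)$. If $V$ is invariant and $P^+$ is a $p$-group, then $V_1$ can be chosen invariant.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The two factors commute by observation \ref{obs:sigma}(2), and $\pi(V)\leq\Sigma(D,V)$. If $e\in E_1$ and $\pi(e)\in\Sigma(D,V)$, then $[e,P]\leq V$. So $\langle e\rangle V$ is normal, and $e\in V$ since $V$ is the core. The dimension is therefore $\dim E_1/V+\dim\Sigma(D,V)$.

(2) The normal closure $L$ of $E$ lies in $C$. If $E=V$ then $[E,P]V=V$. Otherwise $L/V$ is a nontrivial normal subgroup of the $p$-group $P/V$, so $[L,P]V<L$.

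(3) Here $E=V$. Choose a normal subgroup $\langle x\rangle V/V$ of order $p$ in $P/V$. Then $V^x$ is normal, $Z\leq V^x<V$, and $x^p\in V^x$. Choose a normal $V_1\geq V^x$ of index $p$ in $V$. Under the additional assumptions both choices can be made invariant.

Suppose $\Delta(P/V_1,V_1)\leq0$. The subgroup $\langle xV_1\rangle\times V/V_1$ of $P/V_1$ has order $p^2$, and its second factor acts trivially on $V_1$. As in the proof of conclusion \ref{con:delta}(3), we get $H^1(\langle xV_1\rangle,V_1)=0$. So for $v\in V\setminus V_1$ there is $v_1\in V_1$ with $(x-1)v=(x-1)v_1$. Then $v-v_1\in V^x\leq V_1$, a contradiction. Hence $\dim\Sigma(V_1)\geq\dim V_1+1=r(H)$.
\end{proof}

\begin{thm}\label{thm:monotone}
For every pair, $r(H^+)\geq r(H)$, unless $H=P$ and $P$ is elementary abelian. In particular, $r(\Aut(P))\geq r(P)$ for every $p$-group $P$ which is not elementary abelian.
\end{thm}

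\begin{proof}
We may assume $H\neq1$. Take $E,V,C$ as in claim \ref{cla:key}; by assumption $V\neq P$. If $C=V$, use clause (3). Otherwise let $D=[E,P]V$. By clause (2), $P/D$ does not act faithfully on $V$, so $\Delta(P/D,V)\geq0$. Now use clause (1) with $E_1=E$.
\end{proof}

\begin{conclusion}\label{con:monotone}
In a $p$-tower, $P_n$ is never a large subgroup of itself, and $r(H_n)$ is non-decreasing.
\end{conclusion}

\begin{proof}
If $H_n=P_n$ is elementary abelian, then $GL(P_n)$ has to be a $p$-group. So $|P_n|=2$ and $H_{n+1}=1$, which is not allowed.
\end{proof}

\section{Towers of Constant Rank}\label{sec:constant}

The aim of this section is:

\begin{thm}\label{thm:ptower}
If $r(H_n)$ is bounded in a $p$-tower, then $p=2$ and all but finitely many stages are isomorphic to one of the pairs in example \ref{exa:fixed}.
\end{thm}

By conclusion \ref{con:monotone} we may drop finitely many stages and assume that $r(H_n)=r$ for all $n$. We keep this assumption in this section and in the appendix. We write $(P,H)$ for an arbitrary stage, and mark objects belonging to the next stage with a ${}^+$. Claim \ref{cla:key}(1), conclusion \ref{con:delta}(1) and observation \ref{obs:sigma}(1) give:

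\begin{conclusion}\label{con:tight}
\
\begin{enumerate}
\item If $E$ is large with core $V$ and $D=[E,P]V$, then $\Delta(P/D,V)\leq0$. Hence $C_P(V)/D$ is cyclic.
\item If $U\leq H$ is normal and elementary abelian, then $\dim Z^1(P/U,U)\leq r$. In particular $z\cdot d(P/Z)\leq r$.
\end{enumerate}
\end{conclusion}

\begin{claim}\label{cla:core}
Let $E$ and $E'$ be large, and suppose that their cores $V$ and $V'$ both have the largest possible dimension at this stage. If $C_P(V)\neq V$ then $V'=V$.
\end{claim}

\begin{proof}
Let $C=C_P(V)$. If $E'\leq C$ then $V\leq E'$, as $E'$ is large, and so $V=V'$. Otherwise write $E'=(E'\cap C)\times A$, with $|A|=p^s>1$. By conclusion \ref{con:tight}(1), claim \ref{cla:key}(2) and conclusion \ref{con:delta}(3), $V$ is free over $A$, say of rank $m$. Since $V\cap E'\leq V^A$, the elementary abelian group $E''=(E'\cap C)V$ has dimension at least $r-s+m(p^s-1)$. So $m=1$ and $p^s=2$. Thus $|V|=4$ and $E''$ is large.

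If $V'\leq C$, then the core of $E''$ contains $VV'$, and again $V=V'$. So suppose $V'\not\leq C$. Then $M=VV'\cong D_8$ and $Z=Z(M)$. As $P$ normalizes both four-subgroups of $M$, it acts on $M$ by inner automorphisms. Hence, with $C_0=C_P(M)$,
\[
P/Z=M/Z\times C_0/Z,\qquad C=VC_0,\qquad [E,P]V\leq[C_0,C_0]V.
\]
By conclusion \ref{con:tight}(1), the nontrivial group $C/V\cong C_0/Z$ has cyclic abelianization, so it is cyclic. Then its subgroup $E/V$ is normal in $P/V$, so $E=V$ and $r=2$. But $d(P/Z)=3$, contradicting conclusion \ref{con:tight}(2).
\end{proof}

\begin{claim}\label{cla:normal}
Some stage has a normal large subgroup.
\end{claim}

\begin{proof}
Among the large subgroups of all stages, choose $E$ whose core $V$ has the largest dimension. Suppose $E\neq V$, and let $C=C_P(V)$. Then $C/V$ is not cyclic, since otherwise $E$ would be normal. Applying claim \ref{cla:core} to the images of $E$ under $P^+$, we see that $V$ is invariant.

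Since $P^+$ is a $p$-group, there is an invariant $D$ with $V\leq D\leq C$ and $C/D\cong(\Z/p)^2$. Then $\Delta(P/D,V)\geq1$ by conclusion \ref{con:delta}(1). The group $E_1=\{e\in E\mid[e,P]\leq D\}$ contains $V$. It has index at most $p$ in $E$, because $C/D$ meets the center of $P/D$. By claim \ref{cla:key}(1), $\pi(E_1)\Sigma(D,V)$ is large at the next stage. Its core contains $\Sigma(D,V)$, whose dimension exceeds $\dim V$. This contradicts the choice of $E$.
\end{proof}

\begin{defn}
A stage $(P,H)$ is \emph{thin} if $P/V$ is cyclic for some normal large subgroup $V$.
\end{defn}

The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:unique}
A stage which is not thin has at most one normal large subgroup.
\end{lem}

\begin{lem}\label{lem:thin}
If $n\geq1$ and $(P_n,H_n)$ is thin, then $(P_{n+1},H_{n+1})$ is one of the pairs in example \ref{exa:fixed}.
\end{lem}

So theorem \ref{thm:ptower} follows from the next claim, applied to the tower without its first stage.

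\begin{claim}
Some stage is thin.
\end{claim}

\begin{proof}
Suppose not. If $V$ is a normal large subgroup of some stage, then it is unique by lemma \ref{lem:unique}, hence invariant. Let $C=C_P(V)$. The next stage then has a normal large subgroup too, namely
\[
V^+=\Sigma(V)\quad\text{if }C\neq V,\qquad V^+=\Sigma(V_1)\quad\text{if }C=V,
\]
with $V_1$ invariant as in claim \ref{cla:key}(3). By claim \ref{cla:normal} we may therefore assume that every stage has exactly one normal large subgroup $V$.

By conclusion \ref{con:tight}(1), $C/V$ is cyclic. So $C$ is abelian and its subgroup $C^p$ of $p$-th powers is cyclic. Put $D=VC^p$ and $\bar P=P/D$. We shall use these facts.
\begin{itemize}
\item $\bar P$ is not cyclic, as $D/V\leq\Phi(P/V)$. Also $|\bar P|\leq p\,|GL_r(p)|$.
\item A cocycle $P/V\to V$ is a homomorphism on $C/V$, so it vanishes on $D$. Hence $\Sigma(V)=\Sigma(D,V)$ and $\Delta(\bar P,V)\leq0$.
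\item $\pi(V)\leq V^+$ and $\pi(C)\leq C^+$, by observation \ref{obs:sigma} and $[C,P]\leq D$. So $\pi$ induces a homomorphism $\bar\pi:\bar P\to\bar P^+$.
\item $W=\{1+f\mid f\in\Hom(P/V,Z)\}$ is a subgroup of $V^+$ of dimension at least $2z$, and $\pi(P)$ centralizes it.
\end{itemize}

\emph{Step 1: $\pi(P)\not\leq C^+$.} Otherwise $P/Z(P)$ is a section of $C^+$, so it is the product of a cyclic group and an elementary abelian group. Write $P=\langle g\rangle T$ with $T/Z(P)$ elementary abelian. As $P$ has class at most $2$, we have $[g^p,t]=[g,t^p]=1$ for all $t\in T$. So $\Phi(P)\leq Z(P)$. Since $V\cap Z(P)=Z$, we get
\[
d(P/Z)=d(P/V)+r-z\geq2+r-z.
\]
Then $z\cdot d(P/Z)\geq2z+r-z>r$, contradicting conclusion \ref{con:tight}(2).

\emph{Step 2: if $C\neq V$ then $C^+\neq V^+$.} We have $V\neq Z$, since otherwise $P/V=C/V$ would be cyclic. Choose an invariant $U\geq Z$ of index $p$ in $V$. The group $C^p\cap V$ is normal of order at most $p$, so it lies in $U$. Hence the proper subgroup $V/U$ of $C/U$ does not consist of $p$-th powers, and $C/U$ is not cyclic. So $\Delta(P/U,U)\geq1$ and $\Delta(P/U,V)\geq1$.

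By the first inequality $\Sigma(U)$ is large. It is also normal in $P^+$, so $\Sigma(U)=V^+=\Sigma(V)$. By the second inequality, some $\delta\in Z^1(P/U,V)$ does not vanish on $V$. As $V/U$ is central in $P/U$, we have $\delta(V)\leq Z\leq U$. So $\delta^3=0$, and $1+\delta$ is an automorphism, lying in $H^+\setminus V^+$. If $1+\delta'\in V^+$, then $\delta'$ vanishes on $V$ and has values in $U$, so $\delta\circ\delta'=\delta'\circ\delta=0$. Thus $1+\delta\in C^+\setminus V^+$.

After dropping finitely many stages, either $C=V$ at all stages or $C\neq V$ at all stages.

\emph{Step 3: if $C=V$ at all stages, then $\bar\pi$ is injective.} Suppose $y\notin V$ and $\pi(y)\in V^+=\Sigma(V_1)$. Then $y$ centralizes $V_1$ but not $V$. So $\pi(y)\notin\Sigma(V)$, and by uniqueness $\Sigma(V)$ is not large. This means that $\Delta(\bar P,V)\leq-1$. The group $N=\langle yV\rangle$ has order $p$, as $y$ acts on $V$ by a transvection, and $\Delta(N,V)\geq\dim V^N-\dim V=-1$. By claim \ref{cla:schreier}, $N=\bar P$. But $\bar P$ is not cyclic.

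\emph{Step 4: if $C\neq V$ at all stages, then $\bar\pi$ is injective.} First suppose there is $x\notin C$ with $x^p\in D$. By conclusion \ref{con:delta}(3), $V$ is free over $\langle xD\rangle$, so $Z\leq V^x\leq[V,x]$. For $1+\delta\in V^+$ we have $(1+x+\dots+x^{p-1})\delta(x)=\delta(x^p)=0$, and hence $\delta(x)\in[V,x]$. By observation \ref{obs:sigma}(2),
\[
\dim[V^+,\pi(x)]\leq\dim[V,x]-z.
\]
Since $\dim V^+=\dim V$, the module $V^+$ is not free over a group of order $p$ generated by $\bar\pi(xD)$. Conclusion \ref{con:delta}(3) at the next stage now forces $\pi(x)\in C^+$. In particular $\pi(x)$ centralizes $\pi(V)$, so $[V,x]\leq Z$ and $r=\dim V^x+\dim[V,x]\leq2z$. But then $V^+=W$, contradicting step 1.

So $C/D$ is the only subgroup of order $p$ in $\bar P$. Thus $\bar P$ is a generalized quaternion group, and the same holds for $\bar P^+$. A proper quotient of $\bar P$ is generated by elements of order at most $2$. So if $\bar\pi$ were not injective, its image would lie in $C^+/D^+$, again contradicting step 1.

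\emph{Step 5.} The orders $|\bar P|$ are bounded, so from some stage on $\bar\pi$ is bijective. Then $P^+=\pi(P)D^+$ centralizes $W$, so $z^+\geq2z$. This cannot go on forever, as $z\leq r$.
\end{proof}

\section{Back to Arbitrary Finite Groups}\label{sec:back}

Fix a finite group $G$. In this section $\pi:G_n\to G_{n+1}$ is the natural map. We first show that the rank controls $G_n/F(G_n)$. The next fact on central automorphisms is well known (compare \cite{AY}).

\begin{observation}\label{obs:central}
For a group $X$, the group $B=C_{\Aut(X)}(\Inn(X))$ is a direct product of groups $B_p$, over the primes $p$ dividing $|Z(X)|$. Each $B_p$ has a normal $p$-subgroup whose quotient is a direct product of groups $GL_k(p)$.
\end{observation}

\begin{proof}
The elements of $B$ are the invertible maps $g\mapsto f(g)g$ with $f\in\mathcal R=\Hom(X,Z(X))$. So $B$ is the adjoint group of the finite ring $\mathcal R$, which is the product of its $p$-parts $\mathcal R_p$. The radical of $\mathcal R_p$ gives the normal $p$-subgroup. If $e\in\mathcal R_p$ is a primitive idempotent, then $e(X)$ is a central direct factor of $X$ and $e\mathcal Re=\End(e(X))$, so $e(X)$ is cyclic. Hence the simple quotients of $\mathcal R_p$ modulo its radical are matrix rings over $\F_p$.
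\end{proof}

\begin{claim}\label{cla:index}
Let $q=\max(3,|G|)$. Every prime dividing $|F(G_n)|$ is at most $q$, and $|G_n:F(G_n)|$ is bounded in terms of $q$ and $\rk(G_n)$.
\end{claim}

\begin{proof}
We prove the first statement by induction on $n$, together with the following: the simple quotient of each component of $G_n$ either has order at most $q$ or is $PSL_k(p)$ with $p\leq q$.

Let $I=\Inn(G_n)\cong G_n/Z(G_n)$, and let $B$ be its centralizer in $G_{n+1}$. Take a nontrivial normal $\ell$-subgroup of $G_{n+1}$, for a prime $\ell$. If it meets $I$ nontrivially, then $\ell$ divides $|F(G_n)|$. Otherwise it lies in $B$. Then by observation \ref{obs:central} there is a prime $p\leq q$ such that $\ell=p$ or some $GL_k(p)$ has a nontrivial normal $\ell$-subgroup. In the last case $\ell\leq3$ or $\ell$ divides $p-1$. Similarly, a component of $G_{n+1}$ lies either in $I$, where it is the image of a component of $G_n$, or in $B$. This completes the induction.

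Now let $F=F(G_n)$, and let $L$ be the product of the components of $G_n$. Since $PSL_k(p)$ contains $(\Z/p)^{k-1}$, the simple factors of $L/Z(L)$ have bounded order, and each occurs at most $\rk(G_n)$ times. The order of $F/\Phi(F)$ is bounded too. So the kernel $K$ of the action of $G_n$ on $F/\Phi(F)\times L/Z(L)$ has bounded index.

The group $K$ centralizes $L$, and for each $p$ it induces a $p$-group on the Sylow $p$-subgroup of $F$. So $F$ is hypercentral in $K$ and $K/C_K(F)$ is nilpotent. Since $C_K(F)\leq C_{G_n}(FL)\leq F$, the group $K$ is nilpotent, and $K\leq F$.
\end{proof}

Let $Y_n$ be the hypercenter of $G_n$, and let $N_n$ be its nilpotent residual.

\begin{claim}\label{cla:top}
The index $|G_n:F(G_n)|$ is non-decreasing. If it is bounded, then for all large $n$ we have $N_n\cap Y_n=1$, and $\pi$ induces an isomorphism $G_n/Y_n\to G_{n+1}/Y_{n+1}$.
\end{claim}

\begin{proof}
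The map $\pi$ has central kernel and normal image. So $\pi^{-1}(F(G_{n+1}))=F(G_n)$ and $\pi^{-1}(Y_{n+1})\leq Y_n$. Hence both $|G_n:F(G_n)|$ and $|G_n:Y_n|$ are non-decreasing.

If the first index is bounded, then $G_{n+1}=\pi(G_n)F(G_{n+1})$ for large $n$. Then $G_{n+1}/\pi(N_n)$ is a product of two normal nilpotent subgroups, so $N_{n+1}=\pi(N_n)$. Therefore $|N_n|$ is eventually constant. From then on $N_n\cap Z(G_n)=1$, and so $N_n\cap Y_n=1$.

Schenkman's theorem \cite{Sch} says that in a finite centerless group the nilpotent residual contains its centralizer. Applied to $G_n/Y_n$, it gives $|G_n:Y_n|\leq|N_n||\Aut(N_n)|$. So this index is eventually constant as well, which gives the isomorphism.
\end{proof}

Assume now that $|G_n:F(G_n)|$ is bounded, and drop finitely many stages so that claim \ref{cla:top} applies to all $n$. Identify the groups $G_n/Y_n$ with one centerless group $S$. For each prime $p$ let
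\[
P_{n,p}=G_n/O^p(G_n),\qquad R_p=S/O^p(S),
\]
and let $H_{n,p}$ be the Sylow $p$-subgroup of $Y_n$. Since $O^p(G_n)/N_n$ has order prime to $p$ and $N_n\cap Y_n=1$, the group $H_{n,p}$ embeds in $P_{n,p}$. So $(P_{n,p},H_{n,p})$ is a pair, with quotient $R_p$. The natural map $G_n\to S\times\prod_pP_{n,p}$ is injective, and comparing orders gives
\begin{equation}\label{eq:fiber}
G_n\cong\{(s,(x_p)_p)\mid s\text{ and }x_p\text{ have the same image in }R_p\text{ for all }p\}.
\end{equation}

For $\alpha\in G_{n+1}$ we have $\pi(\alpha(g))=\alpha\pi(g)\alpha^{-1}$. So $\alpha$ induces on $S$ the inner automorphism given by $\alpha Y_{n+1}$. As $S$ is centerless, $Y_{n+1}$ consists exactly of the automorphisms of $G_n$ which are trivial on $S$. By \eqref{eq:fiber}, this means that
\begin{equation}\label{eq:product}
Y_{n+1}=\prod_pH_{n,p}^+.
\end{equation}

\begin{claim}\label{cla:split}
For each $p$, either $H_{n,p}=1$ for all large $n$, or the pairs $(P_{n,p},H_{n,p})$ form a $p$-tower from some $n$ on.
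\end{claim}

\begin{proof}
Let $(P,H)=(P_{n,p},H_{n,p})$. We first show:
\begin{equation}\label{eq:cyclic}
\text{if }H^+\text{ is not a }p\text{-group, then }P=H\text{ is cyclic.}
\end{equation}
Let $\alpha\in H^+$ have prime order different from $p$. By \eqref{eq:product}, $\alpha$ is hypercentral in $G_{n+1}$, so it commutes with all $p$-elements of $G_{n+1}$. Hence $[P,\alpha]\leq H\cap Z(P)$. By coprime action, $P=C_P(\alpha)\times[P,\alpha]$. If $C_P(\alpha)\neq1$, then a nonzero homomorphism $f:C_P(\alpha)\to[P,\alpha]$ gives a $p$-element $1+f$ of $H^+$ which does not commute with $\alpha$. So every such $\alpha$ is fixed point free, and $P=H$ is abelian.

Now $\Aut(P)=H^+$ is nilpotent and is not a $p$-group, so $p$ is odd by observation \ref{obs:central}. If $P$ were not cyclic, inverting one direct factor would give an involution with fixed points. This proves \eqref{eq:cyclic}. Note that in this case $R_p=1$ and $H^+$ is cyclic of order $(p-1)|P|/p$. In particular no prime larger than $p$ ever divides $|H_{n,p}^+|$.

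By claim \ref{cla:index} only finitely many primes are involved. We show by downward induction on $p$ that $H_{n,p}^+$ is a $p$-group for all large $n$. By \eqref{eq:product} and the induction hypothesis, for large $n$ the group $H_{n+1,p}$ is the Sylow $p$-subgroup of $H_{n,p}^+$. Suppose that $H^+_{n,p}$ is not a $p$-group for one such $n$. By \eqref{eq:cyclic}, the groups $P_{m,p}=H_{m,p}$ for $m\geq n$ are then cyclic, and they decrease strictly until they become trivial. After that they stay trivial.

So $H_{n+1,p}=H_{n,p}^+$ for all $p$ and all large $n$. The action on $P_{n,p}$ and the projection to $R_p$ define a homomorphism from $G_{n+1}$ onto the $p$-group $P_{n,p}^+$. It factors through $P_{n+1,p}$, which has the same order $|H_{n,p}^+||R_p|$. Hence $(P_{n+1,p},H_{n+1,p})\cong(P_{n,p}^+,H_{n,p}^+)$.
\end{proof}

\begin{mainthm}\label{thm:main}
If $\rk(G_n)$ does not tend to infinity, then some $G_n$ has one of the forms (a), (b), (c) of theorem \ref{thm:intro}. Every group of one of these forms is isomorphic to its automorphism group.
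\end{mainthm}

\begin{proof}
The rank is bounded on an infinite set of stages. So $|G_n:F(G_n)|$ is bounded, by claims \ref{cla:index} and \ref{cla:top}, and claim \ref{cla:split} applies. In each of the resulting $p$-towers, $r(H_{n,p})$ is non-decreasing and at most $\rk(G_n)$, so it is bounded. By theorem \ref{thm:ptower}, for large $n$ either $Y_n=1$, or $Y_n=H_{n,2}$ and $(P_{n,2},H_{n,2})$ is as in example \ref{exa:fixed}.

In each case \eqref{eq:fiber} gives $G_n\cong S\times Y_n$. Every automorphism of $S$ then extends to $G_n$, so it is inner, and $S$ is complete. Finally, $R_2$ is nontrivial and cyclic iff $S$ has exactly one subgroup of index $2$, and $R_2=1$ iff $S$ has none.

For the converse, let $S$ be complete and let $Y$ be a $2$-group. The subgroup $Y$ of $S\times Y$ is characteristic, and so is its centralizer $S\times Z(Y)$. It follows that
\begin{equation}\label{eq:aut}
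\Aut(S\times Y)\cong S\times\big(\Hom(S,Z(Y))\rtimes\Aut(Y)\big).
\end{equation}
In cases (a), (b) and (c) the second factor is isomorphic to $Y$.
\end{proof}

\begin{conclusion}\label{con:periodic}
A finite group $G$ satisfies $G_k\cong G$ for some $k\geq1$ iff it has one of the forms (a), (b), (c), and then $G_1\cong G$.
\end{conclusion}

The \emph{height} of the transfinite tower is the first ordinal $\alpha$ for which $G_\alpha$ is complete.

\begin{conclusion}\label{con:transfinite}
If $\rk(G_n)$ does not tend to infinity, then every term of the transfinite tower of $G$ is finite. Its height is finite, $\omega$ or $\omega+1$, in cases (a), (b) and (c) respectively.
\end{conclusion}

\begin{proof}
In \eqref{eq:aut} the map $\pi$ is the identity on $S$ and maps $Y$ onto $\Inn(Y)$. So in case (b), $G_\omega=S$. The tower of $D_8$ has direct limit $\Z/2$ (see \cite{Ham}). So in case (c), $G_\omega=S\times\Z/2$, and $G_{\omega+1}=S$ by \eqref{eq:aut}.
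\end{proof}

\begin{note}
In \cite{Ham} it is reported, without a construction, that Thomas found finite groups of height $\omega+k$ for every $k$. By conclusion \ref{con:transfinite}, for $k\geq2$ any such group has to satisfy $\rk(G_n)\to\infty$.
\end{note}

\section{Appendix}

We return to a $p$-tower with $r(H_n)=r$ for all $n$, and prove the two lemmas from section \ref{sec:constant}.

\begin{proof}[Proof of lemma \ref{lem:unique}]
Suppose that $(P,H)$ is not thin and has more than one normal large subgroup. By claim \ref{cla:core}, each of them is its own centralizer. Choose two of them, $V\neq V'$, with $U=V\cap V'$ as large as possible. Let $M=VV'$, $u=\dim U$ and $s=r-u$. Then $[V,V']\leq U$, the group $M/U$ is elementary abelian of dimension $2s$, and $C_V(V')=U$.

\emph{Case 1: $s\geq2$.} Choose $t\in V'\setminus U$ with $[t,P]\leq U$. Then $\theta(v)=[t,v]$ defines a nonzero homomorphism of $P$-modules $V/U\to U$. If $\theta$ had rank one, $C_V(t)\langle t\rangle$ would be a normal large subgroup meeting $V$ in index $p$, against the choice of $U$. So $\theta$ has rank at least $2$, and $u\geq2$.

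We have $\Delta(P/V,V)\leq0$ by conclusion \ref{con:tight}(1). Conclusion \ref{con:delta}(2), with $N=M/V$, gives $su\leq s+u$. So $s=u=2$, $r=4$, and $\theta$ is an isomorphism. Hence $C_P(U)/V$ acts trivially on both $U$ and $V/U$, and so it is elementary abelian. By conclusion \ref{con:delta}(2) it has dimension at most $2$. Thus $C_P(U)=M$ and $|P:M|\leq p$.

If $p=2$, conclusion \ref{con:delta}(1) with $N=M/U$ gives $\Delta(P/U,U)\geq3$, contradicting conclusion \ref{con:tight}(2). If $p$ is odd, write $M/V=\langle a,b\rangle$. As $(a-1)^2=(b-1)^2=0$ on $V$, both norm maps vanish. So the cocycles $M/V\to V$ correspond to the pairs $(v,w)\in V^2$ with $(b-1)v=(a-1)w$. Both sides lie in $U$, so these pairs form a space of dimension at least $6$. Hence $\Delta(M/V,V)\geq2$, contradicting claim \ref{cla:schreier}.

\emph{Case 2: $s=1$.} Now $[M,P]\leq U=Z(M)$. Let $X=P/M$; this group is nontrivial, since the stage is not thin. By conclusion \ref{con:tight}(2), $\Delta(P/U,U)\leq1$.

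For $m\in M$, the map $\delta_m(g)=[m,g]$ lies in $Z^1(P/U,U)$. The restrictions of these cocycles to $M$ span a space of dimension $2$, and the kernel of restriction to $M$ is $Z^1(X,U)$. So $\Delta(X,U)\leq-1$. By conclusion \ref{con:delta}(1), used twice,
\[
-1\geq\Delta(X,U)\geq-u/|X|\qquad\text{and}\qquad1\geq\Delta(P/U,U)\geq u/|X|.
\]
Hence $u=|X|$ and $\Delta(X,U)=-1$. By claim \ref{cla:schreier}, $U$ is free of rank one. Identify $U$ with the space of functions $X\to\F_p$. Then $Z$ is the space of constants. Let $U_1\geq Z$ be the hyperplane of functions with sum zero.

We claim that if $D\in\{U,U_1\}$ and $[M,P]\leq D$, then every $\delta\in Z^1(P/D,U)$ has values in $U_1$. Let $g\in P$ have order $k$ in $X$. Then $g^k\in M$, so, as in observation \ref{obs:sigma}(2),
\[
\delta(g^k)=(1+g+\dots+g^{k-1})\delta(g)
\]
is a constant $\kappa$. Thus $\delta(g)$ has sum $\kappa$ on each orbit of $g$, and its total sum is $\kappa|X|/k$. This is zero if $k<|X|$. If $k=|X|$, then $g^k\in V\cap V'=U$, because $g$ generates neither $P/V$ nor $P/V'$. As $g$ generates $X$ and fixes $g^k$, we get $g^k\in Z\leq D$, so $\kappa=0$. This proves the claim.

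Taking $D=U$ and $\delta=\delta_m$, we get $[M,P]\leq U_1$. So $M/U_1\cong(\Z/p)^3$, and $\Delta(P/U_1,U)\geq2$ by conclusion \ref{con:delta}(1). Now taking $D=U_1$, we get
\[
\dim Z^1(P/U_1,U_1)=\dim Z^1(P/U_1,U)\geq u+2>r,
\]
contradicting conclusion \ref{con:tight}(2).
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:thin}]
Let $(P,H)=(P_n,H_n)$, and let $V$ be normal and large with $P/V$ cyclic. Then $R$ is cyclic, and since $n\geq1$ we have $P=H\times R$. If $R\neq1$, then $H=V$, because $H/V\times R$ is cyclic. So $GL(V)\leq H^+$ is a $p$-group and $|V|=2$. This is example \ref{exa:fixed}(1).

Assume $R=1$, so that $P^+=\Aut(P)$. We must show that $\Aut(P)\cong D_8$. Write $P=\langle x\rangle V$, and let $q=|P:V|$. By conclusion \ref{con:monotone}, $q>1$. Let $t$ be the operator $x-1$ on $V$, so that $t^q=0$.

Decompose $V$ into modules $\F_p[t]/(t^k)$, in such a way that $x^q\in Z$ lies in one summand. On each summand the substitution $x\mapsto x^{-1}$ is a ring automorphism of order at most $2$, which acts on the socle by $\pm1$. After adjusting the sign, we get a linear map $\sigma$ on $V$ with $\sigma^2=1$, $\sigma x=x^{-1}\sigma$ and $\sigma(x^q)=x^{-q}$. It extends to an automorphism $\sigma$ of $P$ with $\sigma(x)=x^{-1}$ and $\sigma^2=1$. If $q>2$, then $\sigma$ acts nontrivially on $P/V$. As $\Aut(P)$ is a $p$-group, it follows that $p=2$.

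\emph{Case 1: $P$ is abelian.} Then $\sigma$ is inversion, and it centralizes $\Sigma(V)$, which has dimension $r$. So $\sigma\in\Sigma(V)$ and $q=2$. As $V$ is large, $x$ has order $4$, and $P=\langle x\rangle\times V_0$ with $V_0\leq V$. Since $GL(V_0)$ is a $2$-group, $|V_0|\leq2$. The tower of $\Z/4$ reaches the trivial group, so $P\cong\Z/4\times\Z/2$. The automorphism group of this group is $D_8$.

\emph{Case 2: $P$ is not abelian.} Then $U=tV+Z$ is a proper submodule of $V$, and $P/U=\langle xU\rangle\times V/U$. As $t^{q-1}U=0$, a cocycle $P/U\to U$ is given by an arbitrary value at $x$ and an arbitrary homomorphism $V/U\to Z$. By conclusion \ref{con:tight}(2),
\[
\dim U+z\dim V/U\leq r,
\]
so $z=1$. Therefore $V\cong\F_2[t]/(t^r)$ with $2\leq r\leq q$, and $U=tV=[P,P]$. If $q=2$, then $P\cong D_8$ and we are done.

Suppose $q\geq4$. As $U$ is characteristic, $V^+=\Sigma(U)$ is a normal large subgroup at the next stage. We have $V^+=A\times B$, where $A$ is the subgroup fixing $V$ pointwise and $B$ is the subgroup fixing $x$. Here $\dim A=r-1$ and $\dim B=1$. Both $\pi(x)$ and $\sigma$ preserve $V$ and $\langle x\rangle$, so they normalize $A$ and $B$. Also $\sigma\notin\langle\pi(x)\rangle V^+$, since the latter group acts trivially on $P/V$.

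If $r=2$, then $\sigma$ centralizes $V^+$, and so $r(H^+)\geq3$, a contradiction. So $r\geq3$. Let $k$ be the order of $\pi(x)$ modulo $V^+$. Then $x^k$ centralizes $U$, so $k\geq r-1\geq2$. Hence the subgroup $N$ of $P^+/V^+$ generated by $\pi(x)$ and $\sigma$ is not cyclic, and $|N|\geq2k>\dim A$. By conclusion \ref{con:delta}(1), $\Delta(N,A)\geq0$ and $\Delta(N,B)\geq1$. So $\Delta(N,V^+)\geq1$, and $\Delta(P^+/V^+,V^+)\geq1$ by claim \ref{cla:schreier}. This contradicts conclusion \ref{con:tight}(1) at the next stage.
\end{proof}

\end{document}
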